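\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\rank}{rank}
\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\ZZ{{\mathbb Z}}
\def\A{{\mathcal A}}
\def\D{{\mathcal D}}
\def\F{{\mathcal F}}
\def\H{{\mathcal H}}
\def\K{{\mathcal K}}
\def\LL{{\mathcal L}}
\def\N{{\mathcal N}}
\def\PP{{\mathcal P}}
\def\cS{{\mathcal S}}
\def\fA{{\mathfrak A}}
\def\fB{{\mathfrak B}}
\def\fM{{\mathfrak M}}
\def\bp{{\mathbf p}}
\def\bx{{\mathbf x}}
\def\eps{\varepsilon}
\def\loc{{\rm loc}}

\title{Which Massless Representations\\ are Localizable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Longo, Morinelli and Rehren proved that an irreducible infinite spin representation of the Poincar\'e group has no states localized in a double cone, provided that the Bisognano-Wichmann property holds. We remove this hypothesis. Locality, covariance and positivity of the energy force every state localized in a bounded region to be orthogonal to every irreducible infinite spin subrepresentation, whatever the multiplicities and the rest of the spectrum.

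We also determine exactly which massless representations admit bounded localization: those induced by a representation of the little group that is real and invariant under rescaling. In four dimensions this means that opposite helicities have equal multiplicity, and that the infinite spin parameter, if present, has Lebesgue spectrum on the whole half-line with constant multiplicity, which is even or infinite in the spinorial case. The same condition characterizes the massless part of the vacuum representation of a twisted-local net of von Neumann algebras. The results hold in every spacetime dimension $s+1\geq3$.
\end{abstract}

\section{Introduction}

Wigner's classification \cite{W} lists the particles allowed by Poincar\'e symmetry and positivity of the energy. It does not say which of them can be created from the vacuum in a bounded region of spacetime. We answer this question for massless representations, reducible or not.
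\smallskip

\noindent
{\it Massless representations.}
A massless representation $U=U_V$ is induced by a unitary representation $V$ of the little group $E$, the double cover of the Euclidean group of $\RR^{s-1}$. If $V$ is irreducible, the spectrum of the $E$-translations lies on a sphere of some \emph{radius} $\kappa\geq0$. One speaks of finite helicity if $\kappa=0$ and of infinite spin if $\kappa>0$. Rescaling the translations turns a representation $V_1$ of radius one into a representation $V_1^\kappa$ of radius $\kappa$.
\smallskip

\noindent
{\it What is known.}
Yngvason \cite{Y} showed that a covariant pointlike local field cannot connect the vacuum with an irreducible infinite spin representation. On the other hand, infinite spin states can be localized in spacelike cones \cite{BGL}, and they are created by string-localized fields \cite{MSY}. See \cite{MN} for a recent treatment of cone localization.

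The question of bounded localization, without reference to fields, was taken up by Longo, Morinelli and Rehren \cite{LMR}. They consider covariant nets of real subspaces with the Bisognano-Wichmann property, which identifies the modular groups of wedges with boosts. Their main theorem \cite[Thm.\ 6.1]{LMR} says that the subspace $H(O)$ of a double cone $O$ is trivial if $U$ is irreducible with infinite spin. They also give a net without the Bisognano-Wichmann property, cyclic on double cones, whose representation is a direct integral over all radii $\kappa>0$ \cite[Sect.\ 7]{LMR}. It is related to older examples of infinite-component fields \cite{OT}.

This leaves open whether an infinite spin \emph{particle}, with a sharp value of $\kappa$, can be localized once the Bisognano-Wichmann property is given up. That property was later shown to be automatic for scalar representations \cite{Mo} and for multiples of a pair of opposite integer helicities \cite{DM}; these papers also observe that a non-zero helicity cannot occur alone. They do not cover infinite spin.
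\smallskip

\noindent
{\it The result.}
By a \emph{net} we mean an isotonous, covariant, twisted-local family of closed real subspaces $H(O)$ indexed by double cones (Sect.\ \ref{sec:nets}). We assume nothing about modular groups, duality, multiplicities, or the connection between spin and statistics. A unitary representation is \emph{real} if it commutes with an anti-unitary involution. We call $U_V$ \emph{admissible} if
\begin{equation}\label{adm}
V\simeq V_0\oplus\int_{\RR_+}^\oplus V_1^\kappa\,d\kappa\ ,
\end{equation}
where $V_0$ and $V_1$ are real representations of $E$ of radius zero and one respectively. Either may be reducible or absent.

\begin{theorem}\label{class}
Let $s\geq2$. For a massless representation $U$ the following are equivalent:
\begin{itemize}\itemsep0mm
\item[$(i)$] $U$ is the massless part of a positive energy representation carrying a net such that $\bigcup_OH(O)$ is total;
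\item[$(ii)$] $U$ carries a net, with the normal connection between spin and statistics, such that every $H(O)$ is a standard subspace;
\item[$(iii)$] $U$ is admissible.
\end{itemize}
\end{theorem}

An admissible representation has no irreducible infinite spin subrepresentation. Hence the main theorem of \cite{LMR} holds without the Bisognano-Wichmann property. It extends to every infinite spin representation whose radius is distributed singularly with respect to Lebesgue measure, or avoids a set of positive measure (Theorem \ref{nogo}). The continuous distribution of radii in the example of \cite{LMR} is thus unavoidable.
\smallskip

\noindent
{\it Strategy of proof.}
Let $q$ be the lightlike momentum fixed by $E$. By locality, the scalar product of two local wave functions at momentum $\lambda q$ is an entire function of $\lambda$. Its exponential type depends only on the extension of the localization regions in the coordinate $q\cdot x$. The group $E$ stretches bounded regions without limit, but it preserves this coordinate. We therefore get bounds that are uniform on $E$, and they make the matrix coefficients of $E$ an entire function of $\lambda$ \emph{in the norm} of the predual of the group von Neumann algebra.

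At momentum $\lambda q$, a particle of radius $\kappa$ transforms under $E$ with radius $\kappa/\lambda$. Functionals belonging to different radii are disjoint, so they cannot vary analytically unless they vanish. This excludes a sharp radius. A rank argument gives the constancy of the multiplicities, and continuation from $\lambda$ to $-\lambda$ gives reality. The use of the rescaling of the radius as an obstruction goes back to \cite{Y,LMR}, and the link with dilation covariance is due to \cite{LMR}.

For the converse we start from the tensor product construction of \cite[Sect.\ 7]{LMR}. We use a representation of the Lorentz group of Majorana type, in which the radius is linear in the momentum. This allows us to cut out any real subrepresentation without losing locality. The relation between Majorana's representation and infinite spin is classical; see \cite{ST,BRV}.
\smallskip

\noindent
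{\it Quantum Field Theory.}
Sect.\ \ref{sec:QFT} transfers the results to nets of von Neumann algebras. Infinite spin particles occur neither in the vacuum sector nor in Doplicher-Haag-Roberts sectors with finite statistics.

\section{Nets of real subspaces}\label{sec:nets}

Minkowski spacetime is $\RR^{s+1}$, $s\geq2$, with $x\cdot y=x_0y_0-x_1y_1-\dots-x_sy_s$. We write $\LL$ for the double cover of the proper orthochronous Lorentz group, $-1\in\LL$ for the rotation by $2\pi$, and $\PP=\RR^{s+1}\rtimes\LL$. Unitary representations are strongly continuous. Hilbert spaces are separable, except for the universal representation in Sect.\ \ref{sec:little}. Scalar products are anti-linear in the first entry.

Let $U$ be a unitary positive energy representation of $\PP$ on $\H$. A \emph{net} for $U$ consists of closed real subspaces $H(O)\subset\H$, one for each open double cone $O$, and a selfadjoint unitary $\Gamma$ which commutes with $U$ and preserves each $H(O)$, such that:
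\begin{enumerate}\itemsep0mm
\item {\it Isotony}: $H(O_1)\subset H(O_2)$ if $O_1\subset O_2$;
\item {\it Covariance}: $U(g)H(O)=H(gO)$ for $g\in\PP$;
\item {\it Twisted locality}: if $O_1$ and $O_2$ are spacelike separated, then
\begin{equation}\label{loc}
\langle\xi,\eta\rangle=\langle\eta,\Gamma\xi\rangle\ ,\qquad \xi\in H(O_1),\ \eta\in H(O_2)\ .
\end{equation}
\end{enumerate}
By splitting into the eigenspaces of $\Gamma$, one sees that Property 3 is the usual condition $\Im\langle\xi,Z\eta\rangle=0$ with $Z=(1+i\Gamma)/(1+i)$. The normal connection between spin and statistics is $\Gamma=U(-1)$.

The elements of $\bigcup_OH(O)$ are the \emph{local vectors}. Their closed complex span $\H_\loc$ is invariant under $U$ and $\Gamma$.

Two spacelike separated double cones always lie in a wedge $W$ and in its spacelike complement $W'$ respectively \cite{TW}. Hence a covariant twisted-local family $W\mapsto H(W)$ on wedges, as in \cite{LMR}, gives a net in our sense by $H(O)=\bigcap_{W\supset O}H(W)$.

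A closed real subspace $H$ is \emph{standard} if it is cyclic ($H+iH$ is dense) and separating ($H\cap iH=\{0\}$). It is then the fixed space of $J\Delta^{1/2}$, where $J$ and $\Delta$ are its modular conjugation and modular operator. A unitary mapping $H$ onto itself commutes with $J$ and $\Delta$. We use Borchers' theorem in the following form.

\begin{theorem}[\cite{B,L}]\label{borchers}
Let $H$ be standard, and let $u(t)=e^{itA}$ with $\pm A\geq0$ satisfy $u(t)H\subset H$ for $t\geq0$. Then $\Delta^{ir}u(t)\Delta^{-ir}=u(e^{\mp2\pi r}t)$ and $Ju(t)J=u(-t)$ for all $r,t\in\RR$.
\end{theorem}

Let $X=\{p: p\cdot p=0,\ p_0>0\}$, and let $P_X$ be the spectral projection of the translations for $X$. The \emph{massless part} of $U$ is its restriction to $P_X\H$, and $U$ is \emph{massless} if $P_X=1$. The next lemma rests on a well-known argument, cf.\ \cite{DM}.

\begin{lemma}\label{reduce}
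Let $H$ be a net for $U$. The massless part of $U|_{\H_\loc}$ is a direct sum of two representations, each carrying a net whose local vectors are total, with $\Gamma=1$ and $\Gamma=-1$ respectively.
\end{lemma}

\begin{proof}
Restricting to $\H_\loc$ and to an eigenspace of $\Gamma$, we may assume that $\H_\loc=\H$ and $\Gamma=\pm1$. For a wedge $W$, let $H(W)$ be the closed real span of the $H(O)$ with $O\subset W$. Then \eqref{loc} holds between $H(W)$ and $H(W')$.

If $\zeta\perp H(W)$ and $\xi$ is local, then $\langle\zeta,U(x)\xi\rangle$ vanishes on an open set of $x$. By positivity of the energy it vanishes everywhere, so $\zeta=0$. Thus $H(W)$ is cyclic. If $\zeta$ and $i\zeta$ both lie in $H(W)$, then \eqref{loc} gives $\zeta\perp H(W')$, so $\zeta=0$. Thus $H(W)$ is standard.

Translations along the edge of $W$ preserve $H(W)$, and Theorem \ref{borchers} applies to the two lightlike directions of $W$. So $\Delta^{ir}$ acts on the spectral measure of the translations by a boost, and $J$ acts by reversing the momentum along the edge. Both maps preserve $X$. Hence $P_X$ commutes with $\Delta^{ir}$ and $J$, and $P_XH(W)\subset H(W)$. Separating double cones by wedges, we see that $O\mapsto\overline{P_XH(O)}$ satisfies \eqref{loc}. This is the required net.
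\end{proof}

\section{Representations of the little group}\label{sec:little}

Put $n=s-1$ and $q=(1,0,\dots,0,1)$. The stabilizer of $q$ in $\LL$ is $E=N\rtimes M$, where $N=\{\tau(z):z\in\RR^n\}$ and $M={\rm Spin}(n)$. For $n=1$ this means $M=\{\pm1\}$. Let $a_\lambda$, $\lambda>0$, be the boosts in the $x_s$-direction. They commute with $M$, and
\[
a_\lambda q=\lambda q\ ,\qquad a_\lambda\tau(z)a_\lambda^{-1}=\tau(\lambda z)\ .
\]

Let $V$ be a unitary representation of $E$ on $\K$. A function $\xi:\LL\to\K$ is \emph{equivariant} if $\xi(ge)=V(e)^{-1}\xi(g)$ for $e\in E$. Then $\|\xi(g)\|$ depends only on $p=gq\in X$. The representation $U_V$ acts on the equivariant functions that are square integrable for $d\omega(p)=d^s\bp/|\bp|$, by
\[
\big(U_V(x,h)\xi\big)(g)=e^{ix\cdot gq}\,\xi(h^{-1}g)\ .
\]
By Mackey's theorem \cite{F}, every massless representation is equivalent to some $U_V$, with $V$ unique up to equivalence. This correspondence respects intertwiners, direct sums and direct integrals.

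Write $V(\tau(z))=\exp(i\sum_jz_jT_j)$ and $R=|T|$. We say that $V$ has radius $\kappa$ if $R=\kappa$. The spectral projections of $R$ are central in $V(E)''$. So a Borel set $B\subset\RR_+=(0,\infty)$ defines a central projection $P_U(B)$ of $U=U_V$. For a general positive energy representation $U$ we define $P_U(B)$ through the massless part. The range of $P_U(\RR_+)$ is the \emph{infinite spin part} of $U$. We also put
\[
V^\kappa(e)=V(a_\kappa ea_\kappa^{-1})\ ,
\]
which has translation generators $\kappa T$.

Let $\Sigma_0$ and $\Sigma_1$ be sets of representatives for the irreducible representations of $E$ of radius $0$ and $1$, and let $\Sigma=\Sigma_0\cup\Sigma_1$. We write $\K_\pi$ for the space of $\pi\in\Sigma$. The elements of $\Sigma$ are the irreducible representations of the crossed product
\[
\fB=C\big(S^{n-1}\cup\{0\}\big)\rtimes M\ .
\]
The compact group $M$ has finitely many orbits on $S^{n-1}\cup\{0\}$. By the imprimitivity theorem \cite{G} and the Peter-Weyl theorem for the stabilizers, $\Sigma$ is countable and $\fB$ is the $c_0$-direct sum of the algebras of compact operators on the $\K_\pi$.

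\begin{lemma}\label{structure}
For every $V$ there is a decomposition $\K=\bigoplus_{\pi\in\Sigma}\K_\pi\otimes\N_\pi$ in which
\[
V(m)=\bigoplus_\pi\pi(m)\otimes1\ ,\qquad T=\bigoplus_\pi T_\pi\otimes R_\pi\ ,\qquad R=\bigoplus_\pi1\otimes R_\pi\ .
\]
Here $m\in M$, $T_\pi$ denotes the translation generators of $\pi$, and $R_\pi\geq0$ is selfadjoint. The operator $R_\pi$ is zero for $\pi\in\Sigma_0$ and injective for $\pi\in\Sigma_1$.
\end{lemma}

\begin{proof}
Let $\hat T=T/|T|$, with $\hat T=0$ on $\Ker R$. The continuous functions of $\hat T$ and the unitaries $V(m)$ define a non-degenerate representation of $\fB$. It is a direct sum of multiples of the $\pi\in\Sigma$. The spectral projections of $R$ lie in its commutant, and $T=\hat TR$.
\end{proof}

For $\pi\in\Sigma$, let $\bar\pi\in\Sigma$ be the conjugate representation and $J_\pi:\K_\pi\to\K_{\bar\pi}$ an anti-unitary intertwiner. If $\bar\pi=\pi$, then $J_\pi^2=\pm1$. For the upper sign $\pi$ is real, and for the lower sign it is called \emph{quaternionic}. A \emph{block} is a real $\pi\in\Sigma$, or a sum $\pi\oplus\bar\pi$ with $\pi\in\Sigma$ not real. Blocks are real, and $-1$ acts on a block as a scalar.

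\begin{lemma}\label{real}
For $V=\bigoplus_{\pi\in\Sigma}m_\pi\,\pi$ the following are equivalent:
\begin{itemize}\itemsep0mm
\item[$(a)$] $V$ is real;
\item[$(b)$] $m_\pi=m_{\bar\pi}$ for all $\pi$, and $m_\pi$ is even or infinite for quaternionic $\pi$;
\item[$(c)$] $V$ is a direct sum of blocks.
\end{itemize}
\end{lemma}

\begin{proof}
A commuting anti-unitary involution exchanges the isotypic components of $\pi$ and $\bar\pi$. For quaternionic $\pi$ it acts on the isotypic component as $J_\pi\otimes J'$, with $J'$ anti-unitary and $J'^2=-1$. Such a $J'$ does not exist in odd dimension. This gives $(a)\Rightarrow(b)$. The implications $(b)\Rightarrow(c)\Rightarrow(a)$ are clear.
\end{proof}

Let $\fM=C^*(E)^{**}$ be the von Neumann algebra of the universal representation of $E$. Every $V$ extends to a normal representation of $\fM$, again denoted by $V$. Complex conjugation on $L^1(E)$ extends to an anti-linear normal $*$-automorphism $A\mapsto\bar A$ of $\fM$ that fixes the group elements.

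Apply the proof of Lemma \ref{structure} to the universal representation. This gives the spectral projections $c(B)\in\fM$ of its radius, for Borel sets $B\subset[0,\infty)$. It also gives the images $u^\pi_{vw}\in\fM$ of the rank one operators $|v\rangle\langle w|\in\fB$, for $v,w\in\K_\pi$. For any $V$ and $\lambda>0$ we have
\begin{equation}\label{units}
V^{1/\lambda}\big(c(B)u^\pi_{vw}\big)=|v\rangle\langle w|\otimes1_B(R_\pi/\lambda)
\end{equation}
on $\K_\pi\otimes\N_\pi$, and this operator vanishes on the other summands.

The conjugation of $\fM$ fixes $M$ and sends $h(T)$ to $\bar h(-T)$ for bounded Borel functions $h$. So it preserves the image of $\fB$. Since $\bar\pi(\bar A)=J_\pi\pi(A)J_\pi^{-1}$ for all $\pi$, we get
\begin{equation}\label{bar}
\overline{c(B)}=c(B)\ ,\qquad\overline{u^\pi_{vw}}=u^{\bar\pi}_{J_\pi v,\,J_\pi w}\ .
\end{equation}

The last lemma of this section will be used twice.

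\begin{lemma}\label{countable}
Let $\F$ be a set of continuous equivariant functions, invariant under left translations, such that $\{\phi(1):\phi\in\F\}$ is total in $\K$. Then there is a countable $\F_0\subset\F$ such that $\{\phi(g):\phi\in\F_0\}$ is total for every $g\in\LL$.
\end{lemma}

\begin{proof}
Choose a sequence $\phi_i\in\F$ with $\{\phi_i(1)\}$ total, and a dense sequence $h_j$ in $\LL$. Take the functions $\phi_i(h_j^{-1}\,\cdot\,)$. Their values at $g$ approach $\phi_i(1)$ when $h_j$ approaches $g$.
\end{proof}

\section{Locality implies analyticity along light rays}\label{sec:rays}

In this section and the next, $U=U_V$ is massless and carries a net with $\H_\loc=\H$ and $\Gamma=\eps\in\{1,-1\}$.

Let $\D$ be the set of vectors $U(f)\zeta$, with $\zeta$ local and $f\in C_c^\infty(\PP)$ real. It is total and $U$-invariant, and it consists of smooth local vectors. With $\tilde f$ the Fourier transform of $f$ in the translation variable,
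\[
\big(U(f)\zeta\big)(g)=\int_\LL\tilde f(gq,gh^{-1})\,\zeta(h)\,dh\ .
\]
As $\zeta$ is locally integrable on $\LL$, the elements of $\D$ are continuous functions.

The closed span of $\{\xi(1):\xi\in\D\}$ contains all the values $\xi(g)=(U(g^{-1})\xi)(1)$. It is therefore $V$-invariant, and it equals $\K$ because $\D$ is total. So Lemma \ref{countable} applies to $\D$.

For $\xi,\eta\in\D$ define a continuous function on $X\cup(-X)$ by
\[
F_{\xi\eta}(gq)=\langle\xi(g),\eta(g)\rangle\ ,\qquad F_{\xi\eta}(-p)=\eps\,\overline{F_{\xi\eta}(p)}\ .
\]
For a future timelike vector $y$, let $O_y$ be the double cone with tips $\pm y$.

\begin{lemma}\label{PW}
Let $\xi\in\D\cap H(O_1)$ and $\eta\in\D\cap H(O_2)$, and suppose that $O_1-O_2\subset O_y$. For every $p\in X$, the function $\lambda\mapsto F_{\xi\eta}(\lambda p)$ extends from $\RR\setminus\{0\}$ to an entire function bounded by a constant times $e^{(p\cdot y)|\Im\lambda|}$.
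\end{lemma}

\begin{proof}
By covariance we may assume that $y=(r,0,\dots,0)$. The smooth function
\[
C(x)=\langle\xi,U(x)\eta\rangle-\eps\langle U(x)\eta,\xi\rangle
\]
vanishes for $x$ spacelike to $O_y$, by \eqref{loc}. With $F_\pm(\bp)=F_{\xi\eta}(\pm|\bp|,\bp)$ we have
\[
C(x)=\int e^{-i\bp\bx}\Big(e^{i|\bp|x_0}F_+(\bp)-e^{-i|\bp|x_0}F_-(\bp)\Big)\frac{d^s\bp}{|\bp|}\ .
\]
So $C(0,\cdot)$ and $-i\partial_0C(0,\cdot)$ are the Fourier transforms of the integrable functions
\[
\alpha=(F_+-F_-)/|\bp|\ ,\qquad\beta=F_++F_-\ .
\]
These Cauchy data are smooth and supported in $|\bx|\leq r$. By the Paley-Wiener theorem, $\alpha$ and $\beta$ extend to entire functions on $\CC^s$ bounded by a constant times $(1+|\bp|)^{-1}e^{r|\Im\bp|}$. By continuity, the extensions agree with $\alpha$ and $\beta$ at every real $\bp\neq0$. The lemma follows from
\[
2F_{\xi\eta}(p)=\beta(\bp)+p_0\,\alpha(\bp)\ ,\qquad p\in X\cup(-X)\ .\qedhere
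\]
\end{proof}

Along the ray through $q$, the exponential type stays bounded when one region is moved by the little group.

\begin{lemma}\label{slab}
Given double cones $O_1,O_2$, there is $b>0$ with the following property. For every $e\in E$ there is a future timelike $y$ with $q\cdot y=b$ and $O_1-eO_2\subset O_y$.
\end{lemma}

\begin{proof}
Choose $b$ such that $|q\cdot x|\leq b-1$ on $O_1-O_2$. Since $q\cdot ex=q\cdot x$, the same bound holds on the bounded set $O_1-eO_2$. Put $w=(b,0,\dots,0)$ and $y=w+tq$, so that $q\cdot y=b$. For $t>0$ and $x\in O_1-eO_2$,
\[
(y\pm x)^2=(w\pm x)^2+2t(b\pm q\cdot x)\geq(w\pm x)^2+2t\ .
\]
For large $t$ all the vectors $y\pm x$ are therefore future timelike, which means that $x\in O_y$.
\end{proof}

\begin{proposition}\label{entire}
For $\xi,\eta\in\D$ there is an entire function $\lambda\mapsto\Phi^{\xi\eta}_\lambda$, with values in the Banach space $\fM_*$ of normal functionals on $\fM$, such that for $\lambda>0$ and $A\in\fM$
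\begin{equation}\label{Phi}
\Phi^{\xi\eta}_\lambda(A)=\big\langle\xi(a_\lambda),V^{1/\lambda}(A)\,\eta(a_\lambda)\big\rangle\ ,\qquad
\Phi^{\xi\eta}_{-\lambda}(A)=\eps\,\overline{\Phi^{\xi\eta}_\lambda(\bar A)}\ .
\end{equation}
\end{proposition}

\begin{proof}
For real $\lambda\neq0$ define $\Phi_\lambda\in\fM_*$ by \eqref{Phi}. We have
\[
\|\Phi_\lambda\|^2\leq F_{\xi\xi}(|\lambda|q)\,F_{\eta\eta}(|\lambda|q)\ ,
\]
so Lemma \ref{PW} gives a constant $C_0$ with $\|\Phi_\lambda\|\leq C_0$ for all real $\lambda\neq0$.

For $e\in E$, equivariance gives $(U(e)\eta)(a_\lambda)=V^{1/\lambda}(e)\eta(a_\lambda)$. Since $\bar e=e$, it follows that
\[
\Phi_\lambda(e)=F_{\xi,U(e)\eta}(\lambda q)\ ,\qquad\lambda\in\RR\setminus\{0\}\ .
\]
Let $\fA\subset\fM$ be the linear span of the group elements, with the norm of $\fM$. By Lemmas \ref{PW} and \ref{slab}, for each $A\in\fA$ the function $\Phi_\lambda(A)$ extends to an entire function bounded by $C_Ae^{b|\Im\lambda|}$, with $b$ independent of $A$. On the real axis it is bounded by $C_0\|A\|$. The Phragm\'en-Lindel\"of theorem, applied to $e^{\pm ib\lambda}\Phi_\lambda(A)$ in the two half-planes, gives
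\[
|\Phi_\lambda(A)|\leq C_0\|A\|\,e^{b|\Im\lambda|}\ ,\qquad\lambda\in\CC,\ A\in\fA\ .
\]
By the Cauchy estimates, $\lambda\mapsto\Phi_\lambda$ is entire in the norm of the dual space $\fA^*$.

Now $\fA$ is a weakly dense $*$-subalgebra of $\fM$. By Kaplansky's density theorem, restriction embeds $\fM_*$ isometrically as a closed subspace of $\fA^*$. The class of $\Phi_\lambda$ in $\fA^*/\fM_*$ is entire and vanishes for $\lambda>0$. Hence $\Phi_\lambda\in\fM_*$ for all $\lambda\in\CC$.
\end{proof}

\section{Localizable representations are admissible}

We now extract from Proposition \ref{entire} the spectral multiplicities of the operators $R_\pi$.

\begin{proposition}\label{necessary}
Under the assumptions of Sect.\ \ref{sec:rays}, $U$ is admissible.
\end{proposition}

\begin{proof}
{\it Step 1: analytic Gram matrices.}
Take $\D_0\subset\D$ as in Lemma \ref{countable}. Choose an orthonormal basis of each $\K_\pi$ as follows. For each pair $\pi\neq\bar\pi$, take $J_{\bar\pi}=J_\pi^{-1}$ and let the two bases correspond under $J_\pi$. For quaternionic $\pi$, take a basis of the form $v_1,J_\pi v_1,v_2,J_\pi v_2,\dots$.

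Let $I_\pi$ be the countable set of pairs $(\xi,v)$, with $\xi\in\D_0$ and $v$ in the basis of $\K_\pi$. For $i=(\xi,v)$ and $j=(\eta,w)$ in $I_\pi$, define complex measures on $[0,\infty)$ by
\[
\mu^\pi_{ij}(\lambda)(B)=\Phi^{\xi\eta}_\lambda\big(c(B)u^\pi_{vw}\big)\ .
\]
The total variation of $\Phi(c(\cdot)u^\pi_{vw})$ is at most $\|\Phi\|$, for any $\Phi\in\fM_*$. So $\mu^\pi_{ij}(\lambda)$ is entire in $\lambda$ for the total variation norm.

Let $\nu$ be a finite positive measure dominating the countably many Taylor coefficients at $0$ of all the $\mu^\pi_{ij}$, and let $g^\pi_{ij,k}$ be their densities. Then $\sum_kr^k\|g^\pi_{ij,k}\|_{L^1(\nu)}<\infty$ for every $r>0$. After discarding a $\nu$-null set of $t$, all the series
\[
G^\pi_{ij}(\lambda,t)=\sum_k\lambda^kg^\pi_{ij,k}(t)
\]
are therefore entire in $\lambda$. For each $\lambda$, the function $G^\pi_{ij}(\lambda,\cdot)$ is a density of $\mu^\pi_{ij}(\lambda)$.

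For $\lambda>0$ put $x_i(\lambda)=(\langle v|\otimes1)\,\xi(a_\lambda)\in\N_\pi$, where $i=(\xi,v)$. These vectors are total in $\N_\pi$, and by \eqref{units}
\[
\big\langle x_i(\lambda),1_B(R_\pi/\lambda)\,x_j(\lambda)\big\rangle=\int_BG^\pi_{ij}(\lambda,t)\,d\nu(t)\ .
\]
Thus $\nu$ dominates the spectral measure of $R_\pi/\lambda$. In the direct integral over $\nu$ that diagonalizes this operator, $G^\pi(\lambda,t)$ is for almost every $t$ the Gram matrix of a total family in the fibre at $t$. So the multiplicity function of $R_\pi/\lambda$ is $t\mapsto\rank G^\pi(\lambda,t)$. Here the rank is the supremum of the sizes of the non-zero minors, and it may be $0$ or $\infty$.
\smallskip

\noindent
{\it Step 2: invariance under rescaling.}
Let $r_\pi(t)=\sup_{\lambda\in\CC}\rank G^\pi(\lambda,t)$. There are countably many minors, each entire in $\lambda$. So for fixed $t$ the rank equals $r_\pi(t)$ for all but countably many $\lambda$. The supremum may be taken over rational $\lambda$, so $r_\pi$ is measurable.

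Let $Q_\pi$ be multiplication by $t$ on a direct integral over $\nu$ with fibres of dimension $r_\pi(t)$. By Fubini's theorem there is a set $\Lambda\subset\RR_+$ of full Lebesgue measure such that, for $\lambda\in\Lambda$, we have $\rank G^\pi(\lambda,t)=r_\pi(t)$ for $\nu$-almost every $t$. Hence
\[
R_\pi/\lambda\simeq Q_\pi\ ,\qquad\lambda\in\Lambda\ .
\]
Every positive number is a quotient of two elements of $\Lambda$. It follows that $\kappa R_\pi\simeq R_\pi$ for all $\kappa>0$, and so $R_\pi\simeq Q_\pi$.

Let $\pi\in\Sigma_1$ with $\N_\pi\neq\{0\}$. The spectral measure class of $R_\pi$ lives on $\RR_+$ and is invariant under dilations, so it is the Lebesgue class. The multiplicity function is almost everywhere invariant under each dilation, so it is almost everywhere equal to a constant $m_\pi$. If $\N_\pi=\{0\}$ or $\pi\in\Sigma_0$, put $m_\pi=\dim\N_\pi$. By Lemma \ref{structure}, $V$ has the form \eqref{adm} with
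\[
V_0=\bigoplus_{\pi\in\Sigma_0}m_\pi\,\pi\ ,\qquad V_1=\bigoplus_{\pi\in\Sigma_1}m_\pi\,\pi\ .
\]

\noindent
{\it Step 3: reality.}
Since $R_\pi\simeq Q_\pi$, by Lemma \ref{real} it suffices to show, for $\nu$-almost every $t$, that $r_\pi(t)=r_{\bar\pi}(t)$, and that $r_\pi(t)$ is even or infinite if $\pi$ is quaternionic.

By \eqref{bar} and \eqref{Phi}, if $\pi$ is not real, then
\begin{equation}\label{reflect}
G^\pi_{(\xi,v),(\eta,w)}(-\lambda,t)=\eps\,\overline{G^{\bar\pi}_{(\xi,J_\pi v),(\eta,J_\pi w)}(\lambda,t)}\ ,\qquad\lambda\in\RR\ .
\end{equation}
Here replacing a basis vector by its negative changes the sign of the entry. The identity holds first for the measures, hence for their Taylor coefficients. So it holds for all real $\lambda$ outside a single $\nu$-null set of $t$. This gives $r_\pi=r_{\bar\pi}$ almost everywhere.

Let $\pi$ be quaternionic, and fix $t$ outside the null set with $r=r_\pi(t)<\infty$. Choose a finite set $I\subset I_\pi$, made of pairs of indices $(\xi,v_k),(\xi,J_\pi v_k)$, such that the $I\times I$ submatrix $G(\lambda)$ of $G^\pi(\lambda,t)$ attains the rank $r$. Then \eqref{reflect} reads
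\[
G(-\lambda)=\eps\,S^{\top}\,\overline{G(\lambda)}\,S\ ,\qquad\lambda\in\RR\ ,
\]
with a real orthogonal matrix $S$ such that $S^2=-1$. The anti-linear map $\Theta z=S\bar z$ of $\CC^I$ satisfies
\[
\Theta^2=-1\ ,\qquad\Theta\Ker G(-\lambda)=\Ker G(\lambda)\ .
\]
The Smith normal form over the ring of holomorphic germs at $0$ gives
\[
G(\lambda)=A_1(\lambda)\,{\rm diag}(\lambda^{k_1},\dots,\lambda^{k_r},0,\dots,0)\,A_2(\lambda)\ ,
\]
with $A_1,A_2$ holomorphic and invertible near $0$. So, as $\lambda\to0$ through non-zero values, $\Ker G(\lambda)$ converges to a subspace of dimension $|I|-r$. The limit is the same from both sides, and is therefore $\Theta$-invariant. Since $\Theta^2=-1$, its dimension is even. As $|I|$ is even, so is $r$.
\end{proof}

\section{Infinite spin particles are orthogonal to all local states}

We can now remove the Bisognano-Wichmann property, and irreducibility, from \cite[Thm.\ 6.1]{LMR}.

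\begin{theorem}\label{nogo}
Let $s\geq2$, and let $H$ be a net for a positive energy representation $U$ of $\PP$. Then the massless part of $U|_{\H_\loc}$ is admissible. Consequently, for every double cone $O$:
\begin{itemize}\itemsep0mm
\item[$(a)$] $P_U(B)H(O)=\{0\}$ for every Borel set $B\subset\RR_+$ of Lebesgue measure zero. In particular, $H(O)$ is orthogonal to every irreducible infinite spin subrepresentation of $U$.
\item[$(b)$] If $P_U(B)=0$ for some $B\subset\RR_+$ of positive Lebesgue measure, then $H(O)$ is orthogonal to the whole infinite spin part of $U$.
\item[$(c)$] If $U$ is a direct sum of irreducible infinite spin representations, then $H(O)=\{0\}$.
\end{itemize}
\end{theorem}

\begin{proof}
A direct sum of admissible representations is admissible. So the first statement follows from Lemma \ref{reduce} and Proposition \ref{necessary}.

The central projection $P_U(B)$ restricts on $\H_\loc$ to the corresponding projection of $U|_{\H_\loc}$. By \eqref{adm} this restriction is zero if $B$ is a null set, which gives $(a)$. If it is zero for a set of positive measure, then $V_1$ is absent, which gives $(b)$. Finally $(c)$ follows from $(a)$.
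\end{proof}

\section{Admissible representations are localizable}\label{sec:construct}

\subsection{Nets from polynomial two-point functions}

Let $V$ be a unitary representation of $E$ on $\K$ that commutes with an anti-unitary involution $J$, and let $\K^J$ be the fixed space of $J$. A \emph{polynomial family of parity $\eps$} for $V$ is a real vector space $\F$ of continuous equivariant functions $\LL\to\K^J$ such that:
\begin{itemize}\itemsep0mm
\item $\F$ is invariant under left translations;
\item $\{\phi(1):\phi\in\F\}$ is total in $\K$;
\item for $\phi,\psi\in\F$ there is a polynomial $b$ on $\RR^{s+1}$ with $b(-p)=\eps\,b(p)$ and $\langle\phi(g),\psi(g)\rangle=b(gq)$.
\end{itemize}
The next lemma is the usual free field construction.

\begin{lemma}\label{family}
If $V$ has a polynomial family of parity $\eps$, then $U_V$ carries a net with $\Gamma=\eps$ in which every $H(O)$ is standard.
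\end{lemma}

\begin{proof}
Put $\hat f(p)=\int e^{ip\cdot x}f(x)\,dx$. Let $H(O)$ be the closed real span of the functions
\[
\hat f\phi:\ g\longmapsto\hat f(gq)\phi(g)\ ,\qquad f\in C_c^\infty(O)\ \text{real},\quad\phi\in\F\ .
\]
They are square integrable because $s\geq2$. Isotony and covariance are clear.

The polynomial $b$ is real on $X$, as $\phi$ and $\psi$ take values in $\K^J$. For $\xi=\hat f_1\phi$ and $\eta=\hat f_2\psi$ we thus get
\[
\langle\xi,\eta\rangle-\eps\langle\eta,\xi\rangle=\int_X\Big(\hat f_1(-p)\hat f_2(p)b(p)-\hat f_1(p)\hat f_2(-p)b(-p)\Big)d\omega(p)\ .
\]
Now $b\hat f_2=\hat f_3$, where $f_3$ is a linear combination of derivatives of $f_2$. So the right side is the commutator function of the free massless scalar field, smeared with $f_1$ and $f_3$. It vanishes if the supports of $f_1$ and $f_2$ are spacelike separated.

Let $\zeta\perp H(O)$, and take a real $f\in C_c^\infty(O)$ with $\hat f(0)\neq0$. For $\phi\in\F$, the function $\langle\zeta,U_V(x)\hat f\phi\rangle$ vanishes for small $x$, hence for all $x$ by positivity of the energy. Therefore $\hat f(gq)\langle\zeta(g),\phi(g)\rangle=0$ almost everywhere. The zeros of $\hat f$ on each ray are isolated, so $\langle\zeta(g),\phi(g)\rangle=0$ almost everywhere. Lemma \ref{countable} gives $\zeta=0$. Thus every $H(O)$ is cyclic, and by \eqref{loc} every $H(O)$ is then separating.
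\end{proof}

We call a function on $\LL$ or on $X$ \emph{finite} if its left translates span a finite-dimensional space. Sums and products of finite functions are finite.

Highest weights of finite-dimensional representations of $\LL$ will be written $(j,\mu)$, with the roots of $N$ positive. In the irreducible representation of highest weight $(j,\mu)$, the $N$-fixed vectors form the irreducible $M$-module of highest weight $\mu$, and $a_\lambda$ acts on them as $\lambda^j$. For a given irreducible $M$-module, such a representation exists for all sufficiently large $j\in\frac12\ZZ$ such that $-1$ acts on the module as $(-1)^{2j}$. For $s=2$ it is the representation of ${\rm SL}(2,\RR)$ of dimension $2j+1$.

\begin{lemma}\label{poly}
Let $b$ be a continuous finite function on $X$, homogeneous of integer degree $d\geq0$. Then $b$ is the restriction of a homogeneous polynomial of degree $d$.
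\end{lemma}

\begin{proof}
By complete reducibility we may assume that the translates of $b$ span an irreducible module. Evaluation at $q$ is a non-zero vector $\delta$ in the dual module. It is fixed by $E$, and $a_\lambda\delta=\lambda^d\delta$. So it is a highest weight vector of weight $(d,0)$. The same is true of $q^{\otimes d}\in(\CC^{s+1})^{\otimes d}$. The modules generated by these two vectors are therefore isomorphic, with $g\delta$ corresponding to $(gq)^{\otimes d}$. Hence $b(gq)=(g\delta)(b)$ is a linear function of $(gq)^{\otimes d}$.
\end{proof}

\subsection{Finite helicity}

\begin{lemma}\label{helicity}
Let $\sigma$ be a finite-dimensional unitary representation of $M$ on $\K_\sigma$, extended trivially to $N$. Suppose that $\sigma$ commutes with an anti-unitary involution $J_\sigma$ and that $\sigma(-1)$ is a scalar. Then $\sigma$ has a finite-dimensional polynomial family $\F_\sigma$ of parity $\sigma(-1)$. Moreover, there is an integer $d\geq0$ such that $\chi(ga_\lambda)=\lambda^{d/2}\chi(g)$ for all $\chi\in\F_\sigma$.
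\end{lemma}

\begin{proof}
Fix a large $d$ with $(-1)^d=\sigma(-1)$, and decompose $\sigma$ into irreducible summands. For each summand $\sigma'$ choose a finite-dimensional $\LL$-module $Y$ whose space $Y^N$ of $N$-fixed vectors is the $M$-module dual to $\sigma'$, with $a_\lambda$ acting on it as $\lambda^{d/2}$.

Restriction to $Y^N$ is an $E$-equivariant surjection $u:Y^*\to\K_{\sigma'}$, and $u(a_\lambda^{-1}f)=\lambda^{d/2}u(f)$. Let $\F_\sigma$ be the real span of all the functions
\[
\chi(g)=(1+J_\sigma)\,u(g^{-1}f)\ ,\qquad f\in Y^*\ .
\]
It is finite-dimensional and left invariant, and its values at $1$ exhaust $\K_\sigma^{J_\sigma}$. The scalar products $\langle\chi_1(g),\chi_2(g)\rangle$ are finite functions on $X$, homogeneous of degree $d$. Lemma \ref{poly} concludes the proof.
\end{proof}

\subsection{Infinite spin}

Let $E$ act on $L^2(\RR^n,dk)$ with $T$ the multiplication by $k$, and with $M$ acting by rotations. This representation commutes with the anti-unitary involution $(J_0\psi)(k)=\overline{\psi(-k)}$. It has a well-known extension to $\LL$, which for $s=3$ is Majorana's representation with integer spins. We need the following properties.

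\begin{lemma}\label{majorana}
This representation extends to a unitary representation $\rho$ of $\LL$. There is a $\rho$-invariant real subspace $\cS$ of $J_0$-fixed vectors, in the domain of all powers of $|T|$, such that:
\begin{itemize}\itemsep0mm
\item[$(a)$] for every integer $l\geq0$, the set $|T|^{l/2}\cS$ is total, and $g\mapsto|T|^{l/2}\rho(g)f$ is continuous for $f\in\cS$;
\item[$(b)$] for $f_1,f_2\in\cS$, every integer $j\geq0$ and every multi-index $\alpha$, the function
\[
g\longmapsto\big\langle\rho(g)^{-1}f_1,\,|T|^jT^\alpha\rho(g)^{-1}f_2\big\rangle
\]
is finite, and is multiplied by $\lambda^{j+|\alpha|}$ when $g$ is replaced by $ga_\lambda$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $C_\pm$ be the space of real smooth functions on $X$ that are homogeneous of degree $-(n\pm1)/2$, with the natural action of $\LL$. Put $q'=\frac12(1,0,\dots,0,-1)$ and $f^\flat(z)=f(\tau(z)q')$. The group $E$ acts on $f^\flat$ by Euclidean motions of $\RR^n$.

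We use the conformal covariance of the square root of the Laplacian, a special case of the Knapp-Stein intertwiners \cite{KS}. It says that there is a continuous $\LL$-intertwiner $A:C_-\to C_+$ with
\[
(Af)^\flat=\sqrt{-\nabla^2}\,f^\flat\ ,
\]
and that the form $\int f_1^\flat\,(Af_2)^\flat\,dz$ on $C_-$ is continuous and $\LL$-invariant. Indeed, $(Af)^\flat$ is the outer normal derivative of the bounded harmonic extension of $f^\flat$ to a half-space in $\RR^{n+1}$. The group $\LL$ acts on the half-space by M\"obius maps, and these preserve harmonic functions of weight $(n-1)/2$ by Kelvin's theorem. The form is invariant because $f_1Af_2$ has degree $-n$.

Send $f\in C_-$ to $|k|^{1/2}$ times the Fourier transform of $f^\flat$ on $k\neq0$. This map carries the form to the scalar product of $L^2(\RR^n)$. It is injective, except that for $n=1$ its kernel consists of the constants, which $A$ annihilates. Let $\cS$ be its range.

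Every real function in $C_c^\infty(\RR^n)$ is of the form $f^\flat$. Considering the translates of one such non-zero function, we see that $|T|^{l/2}\cS$ is total for every $l\geq0$. In particular the action of $\LL$ on $\cS$ extends to a unitary representation $\rho$. The space $\cS$ consists of smooth vectors and is invariant under the Lie algebra.

For $p\in\RR^{s+1}$ define a continuous operator on $C_-$ by
\[
\big(\gamma(p)f\big)(y)=(p\cdot y)\,(Af)(y)\ .
\]
It passes to $\cS$, is linear in $p$, and satisfies $\rho(g)\gamma(p)\rho(g)^{-1}=\gamma(gp)$. Since $q\cdot\tau(z)q'=1$, we have
\[
\gamma(q)=|T|\quad\text{on }\cS\ .
\]
Thus $\cS$ is invariant under $|T|$, and $\||T|^{l/2}f\|^2=\langle f,\gamma(q)^lf\rangle$ is continuous on $C_-$. This completes $(a)$.

The function in $(b)$ equals $\langle f_1,\gamma(gq)^j(\rho(g)T\rho(g)^{-1})^\alpha f_2\rangle$. It is a polynomial in the entries of $gq$ and ${\rm Ad}(g)$, so it is finite. The scaling law follows from $\rho(a_\lambda)T\rho(a_\lambda)^{-1}=\lambda T$.
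\end{proof}

\begin{lemma}\label{projection}
Let $Y$ be a block of radius one. There are $\sigma$ and $J_\sigma$ as in Lemma \ref{helicity}, and orthogonal projections $\Pi(k)$ on $\K_\sigma$ depending polynomially on $k\in S^{n-1}$, such that
\begin{equation}\label{Pi}
\Pi(mk)=\sigma(m)\Pi(k)\sigma(m)^{-1}\ ,\qquad\Pi(-k)=J_\sigma\Pi(k)J_\sigma\ ,
\end{equation}
and $Y$ is equivalent to the natural representation of $E$ on the range of $\Pi$ in $L^2(S^{n-1})\otimes\K_\sigma$.
\end{lemma}

\begin{proof}
Let $J$ be an anti-unitary involution commuting with $Y$. Choose a non-zero $M$-finite vector in each of the one or two irreducible summands of $Y$. These vectors lie in a finite-dimensional subspace $\K_\sigma$ invariant under $M$ and $J$. Let $\sigma$ and $J_\sigma$ be the restrictions. The vectors $h(T)v$, with $h\in C(S^{n-1})$ and $v\in\K_\sigma$, are total in the space of $Y$.

Compress the spectral measure of $T$ to $\K_\sigma$. The resulting matrix-valued measure is $M$-covariant, and conjugation by $J_\sigma$ acts on it by $k\mapsto-k$. Its trace is therefore a multiple of the uniform measure on $S^{n-1}$. So it has a density $D(k)\geq0$. After averaging over $M$, the density is continuous and satisfies both relations \eqref{Pi} everywhere.

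Let $\Pi(k)$ be the range projection of $D(k)$. It satisfies \eqref{Pi}, and
\[
h(T)v\longmapsto h(k)D(k)^{1/2}v
\]
extends to a unitary intertwiner onto the range of $\Pi$. For $n\geq2$ the entries of $\Pi$ are ${\rm SO}(n)$-finite functions on the sphere, hence polynomials. For $n=1$ every function on the two-point set $S^0$ is a polynomial.
\end{proof}

\begin{proposition}\label{infspin}
Let $Y$ be a block of radius one. Then $V=\int^\oplus_{\RR_+}Y^\kappa d\kappa$ has polynomial families of both parities.
\end{proposition}

\begin{proof}
Take $\sigma$ and $\Pi$ from Lemma \ref{projection}, and $\F_\sigma$ and $d$ from Lemma \ref{helicity}. Extend $\Pi$ to $\RR^n\setminus\{0\}$ by $\Pi(k)=\Pi(k/|k|)$. By \eqref{Pi}, it defines a projection on $L^2(\RR^n)\otimes\K_\sigma$ that commutes with $\rho|_E\otimes\sigma$ and with $J=J_0\otimes J_\sigma$. In polar coordinates, the representation on its range is $V$.

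For every sufficiently large integer $l$ there are matrices $c_\alpha$ such that
\[
|T|^l\,\Pi=\sum_{|\alpha|\leq l}|T|^{l-|\alpha|}\,T^\alpha\otimes c_\alpha\ .
\]
Let $\F$ be the real span of the functions
\[
\phi(g)=|T|^{l/2}\,\Pi\,\big(\rho(g)^{-1}f\otimes\chi(g)\big)\ ,\qquad f\in\cS,\ \chi\in\F_\sigma\ .
\]
They are equivariant and $J$-fixed, and $\F$ is left invariant. By Lemma \ref{majorana}$(a)$ they are continuous, and their values at $1$ are total in the range of $\Pi$. For two such functions,
\[
\langle\phi_1(g),\phi_2(g)\rangle=\sum_{|\alpha|\leq l}\big\langle\rho(g)^{-1}f_1,|T|^{l-|\alpha|}T^\alpha\rho(g)^{-1}f_2\big\rangle\,\big\langle\chi_1(g),c_\alpha\chi_2(g)\big\rangle\ .
\]
The left side depends only on $gq$. By Lemma \ref{majorana}$(b)$, the right side is finite and homogeneous of degree $l+d$. By Lemma \ref{poly} it is a homogeneous polynomial of that degree in $gq$. So $\F$ has parity $(-1)^{l+d}$, and $l$ may be chosen even or odd.
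\end{proof}

\section{The classification}

\subsection{General spacetime dimension}

\begin{proof}[Proof of Theorem \ref{class}]
The implication $(ii)\Rightarrow(i)$ is trivial, and $(i)\Rightarrow(iii)$ is contained in Theorem \ref{nogo}.

Assume $(iii)$. By Lemma \ref{real}, $V$ is a countable direct sum of blocks of radius zero and of integrals $\int^\oplus Y^\kappa d\kappa$, with $Y$ a block of radius one. On each summand $-1$ acts as a scalar $\eps$. By Lemma \ref{helicity} and Proposition \ref{infspin}, each summand has a polynomial family of parity $\eps$. The direct sum of the nets given by Lemma \ref{family} has $\Gamma=U(-1)$ and standard double cone subspaces. This is $(ii)$.
\end{proof}

We also obtain the exact range of validity of the conclusion $H(O)=\{0\}$.

\begin{corollary}
Let $U=U_V$ coincide with its infinite spin part. Then $U$ carries a non-zero net if and only if $V$ contains $\int^\oplus_{\RR_+}Y^\kappa d\kappa$ for some block $Y$ of radius one.
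\end{corollary}

\begin{proof}
Necessity follows from Theorem \ref{nogo} and Lemma \ref{real}. Sufficiency follows from Theorem \ref{class}, since a net for a subrepresentation is a net for $U$.
\end{proof}

\subsection{Four spacetime dimensions}

Let $s=3$. Write $U_h$, $h\in\frac12\ZZ$, for the representation of helicity $h$. Write $U_{\kappa,0}$ and $U_{\kappa,1/2}$ for the infinite spin representations of radius $\kappa$ in which the rotation by $2\pi$ acts as $1$ and $-1$ respectively.

\begin{corollary}\label{four}
Let $U$ be a positive energy representation of $\RR^4\rtimes{\rm SL}(2,\CC)$ without non-zero translation invariant vectors. Then $U$ carries a net with total local vectors if and only if its massless part is equivalent to
\[
\bigoplus_{h\in\frac12\ZZ}m_h\,U_h\ \oplus\ m'\int_{\RR_+}^\oplus U_{\kappa,0}\,d\kappa\ \oplus\ 2m''\int_{\RR_+}^\oplus U_{\kappa,1/2}\,d\kappa\ ,
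\]
where $m_h=m_{-h}$ and $m_h,m',m''\in\{0,1,\dots,\infty\}$.
\end{corollary}

\begin{proof}
The set $\Sigma_0$ consists of the characters of the circle $M$, and conjugation sends $h$ to $-h$. The set $\Sigma_1$ has two elements. They act on functions with $\psi(\theta+2\pi)=\pm\psi(\theta)$, with $T=(\cos\theta,\sin\theta)$ and with $M$ acting by shifts. The anti-unitary operator $(J\psi)(\theta)=\overline{\psi(\theta+\pi)}$ commutes with both actions, and $J^2=\pm1$. So the first is real and the second is quaternionic. By Lemma \ref{real}, the displayed representations are exactly the admissible ones.

The massive part imposes no condition. It is a direct sum of multiplicity-free direct integrals, each with fixed spin and with masses in a compact subset of $\RR_+$. Each of these is the one-particle representation of a neutral generalized free field, which provides the net.
\end{proof}

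\section{Consequences for nets of von Neumann algebras}\label{sec:QFT}

By a \emph{twisted-local theory} we mean an isotonous family of von Neumann algebras $\A(O)$ on double cones, covariant under a positive energy representation $U$ of $\PP$, together with:
\begin{itemize}\itemsep0mm
\item a $U$-invariant vector $\Omega$, cyclic for $\bigcup_O\A(O)$;
\item a selfadjoint unitary $\Gamma$ that fixes $\Omega$, commutes with $U$ and normalizes each $\A(O)$, such that $Z\A(O_1)Z^*$ commutes with $\A(O_2)$ for spacelike separated $O_1,O_2$.
\end{itemize}
Here $Z=(1+i\Gamma)/(1+i)$ as before. The case $\Gamma=1$ is that of a Haag-Kastler net in a vacuum representation.

\begin{theorem}\label{HK}
A massless representation is the massless part of the Poincar\'e representation of a twisted-local theory if and only if it is admissible. In particular, no twisted-local theory contains an irreducible infinite spin subrepresentation.
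\end{theorem}

\begin{proof}
Given a theory, put $H(O)=\overline{\A(O)_{\rm s.a.}\Omega}$. For selfadjoint $A_1,A_2$ localized in spacelike separated double cones, the number
\[
\langle A_1\Omega,ZA_2\Omega\rangle=\langle\Omega,A_1ZA_2Z^*\Omega\rangle
\]
is real. So $H$ is a net with total local vectors, and Theorem \ref{nogo} applies.

Conversely, given an admissible representation, take the net of Theorem \ref{class}$(ii)$. Apply Bose second quantization to its part with $\Gamma=1$ and Fermi second quantization to its part with $\Gamma=-1$ (see \cite[Sect.\ 9]{LMR}), and take the tensor product. This gives a twisted-local theory. A sum of two or more momenta in $X$ is timelike outside a null set, because $s\geq2$. So the massless subspace of the Fock space is the one-particle space.
\end{proof}

For charged states we use the theorem of Doplicher and Roberts \cite{DR}. It applies to a Haag-Kastler net in an irreducible vacuum representation, with Haag duality and Borchers' Property B. Given a covariant Doplicher-Haag-Roberts sector with finite statistics, it provides a twisted-local theory, the field net of the sectors generated by the given one, whose Poincar\'e representation contains that of the sector. Theorem \ref{nogo}$(a)$, applied to this theory, gives the following.

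\begin{corollary}
In this setting, let $U$ be the Poincar\'e representation of a covariant Doplicher-Haag-Roberts sector with finite statistics. Then $P_U(B)=0$ for every Lebesgue null set $B\subset\RR_+$. In particular, $U$ has no irreducible infinite spin subrepresentation.
\end{corollary}

\section{Final comments}

\subsection{Dilations}

For $V$ as in \eqref{adm}, rescaling the variable $\kappa$ gives a unitary representation $\delta$ of the multiplicative group $\RR_+$ with $\delta(\lambda)V(e)\delta(\lambda)^{-1}=V^\lambda(e)$. The unitaries
\[
\big(D(\lambda)\xi\big)(g)=\lambda^{(s-1)/2}\,\delta(\lambda)\,\xi(ga_\lambda)
\]
commute with the Lorentz group and rescale the translations. So the implication ``double cone localization implies dilation covariance'' of \cite{LMR}, for massless representations, follows from locality alone. This concerns the representation only. We do not claim that the dilations act geometrically on the net.

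\subsection{What the Bisognano-Wichmann property adds}

For nets cyclic on double cones and satisfying the Bisognano-Wichmann property, \cite[Thm.\ 8.5]{LMR} excludes the continuous term in \eqref{adm} as well. Theorem \ref{class} shows that some extra hypothesis is needed for this, for every real $V_1$. By Proposition \ref{infspin}, that term can even be given either statistics. No extra hypothesis is needed to exclude any other infinite spin spectrum.

\subsection{Unbounded regions and infinite statistics}

Boundedness of the localization regions enters through the Paley-Wiener theorem, and it cannot be dropped, in view of the cone-localized states of \cite{BGL,MSY}. Our argument also needs twisted locality for the charged vectors themselves. It therefore says nothing about sectors localized only in spacelike cones, or about Doplicher-Haag-Roberts sectors with infinite statistics.

\end{document}
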